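\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks
\def\rr{{\mathbb R}}
\def\rn{{\rr^n}}
\def\hc{{\mathscr H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\Large\bf Solvability of the divergence equation implies geometric rigidity,\\ Korn's inequality does not}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{11cm}\small
\noindent{\bf Abstract.} Let $\Omega\subset\rn$, $n\ge2$, be an arbitrary bounded domain. We prove that if the equation $\dv\mathbf v=f$ is solvable in $W^{1,q}_0(\Omega)^n$ for one $q\in(1,\infty)$ and all $f\in L^q_0(\Omega)$, then the geometric rigidity estimate
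$$\min_{R\in SO(n)}\|Du-R\|_{L^p(\Omega)}\le C\|\dist(Du,SO(n))\|_{L^p(\Omega)}$$
holds for every $p\in(1,\infty)$. The proof also gives a negative norm version of this estimate that is valid on all open sets, with a constant depending only on $n$ and $p$. In contrast, we construct a bounded domain on which Korn's inequality holds for every $p\in(1,\infty)$, while geometric rigidity fails for every $p$.
\end{minipage}
\end{center}
\vspace{0.6cm}

\section{Introduction}

The subject of this paper is the relation between the divergence equation, Korn's inequality and geometric rigidity on domains with no a priori regularity. We ask whether either of the two linear properties forces the nonlinear one, and we answer both questions.

Let $\Omega\subset\rn$, $n\ge2$, be a bounded domain, let $q\in(1,\infty)$, and write $L^q_0(\Omega)$ for the functions in $L^q(\Omega)$ with mean value zero. We say that $\dv_{q,0}$ is {\it solvable with constant $C_q$} if every $f\in L^q_0(\Omega)$ is the divergence of some $\mathbf v\in W^{1,q}_0(\Omega)^n$ with
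$$\|D\mathbf v\|_{L^q(\Omega)}\le C_q\|f\|_{L^q(\Omega)}.$$
For $q=2$ this is the Babu\v ska--Aziz, or inf-sup, condition. For a mapping $u$ with values in $\rn$, set
$$e(u):=\tfrac12(Du+Du^T),\qquad d_u:=\dist(Du,SO(n)).$$
The domain supports {\it Korn's inequality} if
$$\min_{A^T=-A}\|Du-A\|_{L^p(\Omega)}\le C\|e(u)\|_{L^p(\Omega)}\leqno(K_p)$$
for all $u\in W^{1,p}(\Omega)^n$, and it supports {\it geometric rigidity} if
$$\min_{R\in SO(n)}\|Du-R\|_{L^p(\Omega)}\le C\|d_u\|_{L^p(\Omega)}\leqno(R_p)$$
for all such $u$. Applying $(R_p)$ to $x+tu(x)$ and letting $t\to0$, one obtains $(K_p)$.

Estimates of the type $(R_p)$ go back to F.~John \cite{j61}, who assumed that the strain is uniformly small. Friesecke, James and M\"uller \cite{fjm02} proved $(R_2)$ on Lipschitz domains, and their theorem has become a basic tool of nonlinear elasticity; see \cite{c26} for $1<p<\infty$. Lewicka and M\"uller \cite{lm16} found that on the whole plane the best constants in $(K_2)$ and $(R_2)$ coincide.

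On irregular domains, the known results revolve around the following class. Here $\rho(x):=\dist(x,\partial\Omega)$.

\begin{defn}[John domain]
A bounded domain $\Omega$ is a John domain if there are $x_0\in\Omega$ and $c>0$ such that every $x\in\Omega$ is the initial point of a unit speed curve $\gamma$ in $\Omega$ that ends at $x_0$ and satisfies $\rho(\gamma(t))\ge ct$.
\end{defn}

Acosta, Dur\'an and Muschietti \cite{adm06} solved the divergence equation on John domains and deduced Korn's inequality there. Jiang, Kauranen and Koskela \cite{jkk14} showed that, under the separation property of Buckley and Koskela \cite{bk95}, the John condition is equivalent to the solvability of $\dv_{q,0}$, $q\ne n$, and to the weighted Poincar\'e inequality
\begin{equation}\label{1.1}
\|f-f_\Omega\|_{L^p(\Omega)}\le C\|\rho\nabla f\|_{L^p(\Omega)}.
\end{equation}
Jiang and Kauranen \cite{jk17} added Korn's inequality to this list. Moreover, \eqref{1.1} implies $(R_p)$ by a Whitney covering argument; see \cite{fjm02} and Borken \cite[Proposition A.1]{b26}. Thus the three properties cannot be told apart as long as the separation property is assumed.

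Without it, the route through \eqref{1.1} is not available. The derivation of \eqref{1.1} from the divergence equation in \cite{jkk14} uses the Hardy inequality in $W^{1,q}_0(\Omega)$, which may fail for $q\le n$, and in particular for $q=2$ in every dimension. In this range, deleting a relatively closed countable set from a ball has no effect on $\dv_{q,0}$, but it can destroy \eqref{1.1}.

Our first result shows that rigidity nevertheless always follows, and for all exponents at once.

\begin{thm}\label{t1.1}
Let $\Omega\subset\rn$, $n\ge2$, be a bounded domain. Suppose that $\dv_{q,0}$ is solvable with constant $C_q$ for some $q\in(1,\infty)$. Then $(R_p)$ holds for every $p\in(1,\infty)$, with
$$C=C(n,p,q)\,C_q^{\max\{1,\,q'/p\}}.$$
\end{thm}

In particular $(K_p)$ holds for every $p\in(1,\infty)$, whereas the classical argument gives only $p=q'$. For $p\ge q'$ the dependence on $C_q$ is linear, and this is optimal. Indeed, on $(0,1)\times(0,h)^{n-1}$ with $h<1$, an affine change of variables gives $C_q\le C/h$, while the field $(-x_1x_2,x_1^2/2,0,\dots,0)$ shows that the constant in $(K_p)$, and hence in $(R_p)$, is at least $c/h$.

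The classical argument rests on the identity $\partial_j\partial_ku_i=\partial_je_{ik}+\partial_ke_{ij}-\partial_ie_{jk}$, which bounds $D^2u$ in $W^{-1,p}(\Omega)$ by $\|e(u)\|_{L^p(\Omega)}$ regardless of $\Omega$. No such identity is available for $d_u$. The bound, however, remains true.

\begin{thm}\label{t1.2}
Let $\Omega\subset\rn$, $n\ge2$, be any open set and let $p\in(1,\infty)$. Then
$$\Big|\int_\Omega Du\,\partial_j\varphi\,dx\Big|\le C(n,p)\,\|d_u\|_{L^p(\Omega)}\|\nabla\varphi\|_{L^{p'}(\Omega)}$$
for all $u\in W^{1,p}_{\rm loc}(\Omega)^n$, $\varphi\in C_c^\infty(\Omega)$ and $1\le j\le n$.
\end{thm}

Since $(K_p)$ is the linearization of $(R_p)$, one might expect that Korn's inequality could replace the divergence equation in Theorem \ref{t1.1}. This is false in every dimension and for every exponent.

\begin{thm}\label{t1.3}
For each $n\ge2$ there is a bounded domain $\Omega\subset\rn$ with the following properties:

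(i) $(K_p)$ holds for every $p\in(1,\infty)$;

(ii) there are $u_m\in W^{1,\infty}(\Omega)^n$ with $|Du_m|\le C(n)$ and $\det Du_m\ge1$ a.e., such that for all $p\in[1,\infty)$ and $\alpha>0$,
$$\lim_{m\to\infty}\frac{\|d_{u_m}\|_{L^p(\Omega)}^\alpha}{\min_{R\in SO(n)}\|Du_m-R\|_{L^1(\Omega)}}=0.$$
In particular, $(R_p)$ fails for every $p\in[1,\infty)$.
\end{thm}

The domain is built from hierarchies of parallel fibers. In the linear theory a fiber resists compression, while in the nonlinear theory it can fold. The mappings $u_m$ are not injective, and we do not know whether injective ones can be found. Nor do we obtain a geometric description of all domains that support $(R_p)$.

Dal Maso, Negri and Percivale \cite{dnp02} used $(R_2)$ to derive linear elasticity on Lipschitz domains as the small load limit of nonlinear elasticity. Our example shows that well-posedness of the linear problem does not suffice for this.

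\begin{cor}\label{c1.1}
There are a bounded domain $\Omega\subset\rn$, a cube $V_0\subset\Omega$ and a load $\mathbf b\in L^\infty(\Omega)^n$ such that, on $X:=\{v\in W^{1,2}(\Omega)^n:v=0\text{ in }V_0\}$, the functional $\int_\Omega(|e(v)|^2+\mathbf b\cdot v)\,dx$ is coercive, but
$$\lim_{\varepsilon\to0+}\ \inf_{v\in X}\int_\Omega\Big(\frac{\dist(I+\varepsilon Dv,SO(n))^2}{\varepsilon^2}+\mathbf b\cdot v\Big)\,dx=-\infty.$$
\end{cor}

The key to Theorems \ref{t1.1} and \ref{t1.2} is a local estimate, Theorem \ref{t2.1} below. It says that if the complement of $\Omega$ has small $(n-1)$-dimensional content in a ball, then $Du$ is close to one rotation on most of a smaller ball. The error is linear in $d_u$ and contains no term coming from the complement. In the remaining balls the complement is thick enough for a pointwise Hardy inequality. We prove the local estimate in Section 2 and combine the two alternatives in Section 3. Section 4 contains the counterexample.

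Constants denoted by $C$ may change at each occurrence. Unless we say otherwise, they depend only on $n$ and on the exponents involved. We write $p'=p/(p-1)$ and $B_r=B(0,r)$. The mean value of $g$ over $E$ is $g_E$, and $M$ is the uncentered Hardy--Littlewood maximal operator. Matrices carry the Euclidean norm. A rigid motion is a mapping $x\mapsto Rx+b$ with $R\in SO(n)$.

\section{Rigidity across thin sets}

This section contains the local estimate. In all of it, $\Omega\subset\rn$ is open, $u\in C^\infty(\Omega)^n$, and $g$ is a positive, locally integrable Borel function on $\rn$ with $d_u\le g$ in $\Omega$. We use the Hausdorff content
$$\hc(A):=\inf\Big\{\sum_ir_i^{n-1}:\ A\subset\bigcup_iB(x_i,r_i)\Big\}.$$
Note that $|A|\le C\hc(A)^{n/(n-1)}$.

\begin{defn}\label{d2.1}
A ball $B$ of radius $r$ is $\eta$-clear if $\hc(B\setminus\Omega)\le\eta r^{n-1}$. A property holds on $B$ up to $\delta$ if it holds on a subset of $B\cap\Omega$ of measure at least $(1-\delta)|B|$.
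\end{defn}

\begin{thm}\label{t2.1}
For each $\delta\in(0,1)$ there are $\eta>0$ and $C$, depending only on $n$ and $\delta$, with the following property. If $B$ is a ball and $200B$ is $\eta$-clear, then there is $R\in SO(n)$ such that
$$|Du-R|\le Cg_{200B}\quad\text{on $B$ up to $\delta$.}$$
\end{thm}

\begin{rem}\rm
Linear estimates of this kind, for functions with a small jump set, are due to Chambolle, Conti and Francfort \cite{ccf16} and to Cagnetti, Chambolle and Scardia \cite{ccs22}. For nonlinear estimates in cracked planar bodies, see Friedrich and Schmidt \cite{fs15}. We use segments both in the domain and in the target, an idea found for bi-Lipschitz mappings in the work of John \cite{j61} and Kohn \cite{k82}. Here degree theory takes the place of invertibility.
\end{rem}

We rely on the rigidity estimate for balls.

\begin{thm}[{\cite[Theorem 3.1]{fjm02}}]\label{t2.2}
For every ball $B\subset\rn$ and every $v\in W^{1,2}(B)^n$ there is $R\in SO(n)$ with $\|Dv-R\|_{L^2(B)}\le C(n)\|d_v\|_{L^2(B)}$.
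\end{thm}

We also use the area and coarea formulas \cite{f69} and the Brouwer degree \cite{fg95}. In particular, if $v$ is Lipschitz on $\overline B$ and $X$ is a Borel set that misses $v(\partial B)$, then
\begin{equation}\label{2.1}
\int_{B\cap v^{-1}(X)}\det Dv\,dx=\int_X\deg(v,B,w)\,dw.
\end{equation}

\begin{lem}\label{l2.1}
Let $A\subset\rn$ and $\hc(A)<a<\infty$.

(i) For each $t\in(0,1]$ there is an open set $Z\supset A$ such that $\hc(Z)\le Ca/t$ and $\hc(A\cap B(x,r))\le tr^{n-1}$ for all $x\notin Z$ and $r>0$.

(ii) The pairs $(x,y)\in B_3\times B_3$ for which the segment $[x,y]$ meets $A$ lie in a set of measure at most $Ca$.
\end{lem}

\begin{proof}
Cover $A$ by balls $B(x_i,r_i)$ with $\sum_ir_i^{n-1}<a$.

(i) Set $\mu:=\sum_ir_i^{n-1}\delta_{x_i}$ and $Z_1:=\bigcup_iB(x_i,3r_i)$. Suppose that $x\notin Z_1$ and $\hc(A\cap B(x,r))>tr^{n-1}$. Each $B(x_i,r_i)$ that meets $B(x,r)$ has $r_i<r/2$, and so $\mu(B(x,2r))>tr^{n-1}$. By the $5r$-covering theorem, all such $x$ lie in a union $Z_2$ of open balls with $\hc(Z_2)\le10^{n-1}a/t$. Take $Z:=Z_1\cup Z_2$.

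(ii) Fix $h$ with $|h|\le6$. The points $x\in B_3$ for which $[x,x+h]$ meets $B(x_i,r_i)$ form a set of measure at most $Cr_i^{n-1}$. Sum over $i$ and integrate in $h$.
\end{proof}

\begin{lem}\label{l2.2}
(i) Let $B$ be an $\eta$-clear ball of radius $r$ and let $\tau>0$. Then all $(x,y)\in B\times B$ outside a set of measure $C(\eta+\tau)|B|^2$ satisfy $[x,y]\subset\Omega$ and
$$|u(x)-u(y)|\le|x-y|+rg_B/\tau.$$

(ii) There is $\eta_0=\eta_0(n)\in(0,1)$ with the following property. Let $x,y\in\Omega$, and suppose that each ball $B$ centered at $x$ or $y$, of radius at most $2|x-y|$, is $\eta_0$-clear and has $g_B\le1$. Then $|u(x)-u(y)|\le C|x-y|$.
\end{lem}

\begin{proof}
(i) By scaling we may take $B=B_1$. The operator norm of $Du$ is at most $1+g$, and
$$\int_B\int_B\int_0^1g(x+t(y-x))\,dt\,dx\,dy\le Cg_B.$$
The assertion follows from Chebyshev's inequality and Lemma \ref{l2.1}(ii).

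(ii) Let $B$ be one of the balls in question and $r$ its radius. If $\eta_0$ is small, then (i) and Fubini's theorem give $c_B\in\rn$ such that $|u-c_B|\le Cr$ on $B$ up to $2^{-n-2}$. If $B'\subset B$ is another such ball, of radius $r/2$, then the two exceptional sets do not cover $B'$. Hence $|c_B-c_{B'}|\le Cr$. Apply this to the balls $B(y,|x-y|)\subset B(x,2|x-y|)$, and then along the successive halvings of each of them. By continuity the constants converge to $u(y)$ and $u(x)$, respectively.
\end{proof}

The main step is to approximate $u$ itself by a rigid motion.

\begin{prop}\label{p2.1}
For each $\delta\in(0,1)$ there are $\eta\in(0,1)$ and $C_\delta$, depending only on $n$ and $\delta$, with the following property. If $B$ has radius $r$ and $20B$ is $\eta$-clear, then there is a rigid motion $a$ such that
$$|u-a|\le C_\delta\,r\,g_{20B}\quad\text{on $B$ up to $\delta$.}$$
\end{prop}

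\begin{proof}
We may assume that $B=B_1$. Set $\lambda:=g_{B_{20}}$. We shall first choose a small $\tau=\tau(n,\delta)$, and then $\eta,\lambda_0\in(0,\tau)$ depending on $n$ and $\tau$. In this proof $C$ depends only on $n$.

Suppose first that $\lambda\ge\lambda_0$. Lemma \ref{l2.2}(i) gives a point $x_0$ such that $|u-u(x_0)|\le2+C\lambda/\tau$ on $B_1$ up to $C\tau$. Then $a(x):=x+u(x_0)$ has the required property. From now on let $\lambda<\lambda_0$.

Apply Lemma \ref{l2.1}(i) with $A=B_{20}\setminus\Omega$ and $t=\eta_0$ to obtain an open set $Z$ with $\hc(Z)\le C\eta$. Let
$$W:=\{M(g\chi_{B_{20}})>1\},\qquad G:=\overline B_3\setminus(Z\cup W)\subset\Omega.$$
Then $|W|\le C\lambda$. By Lemma \ref{l2.2}(ii), $u|_G$ extends to a $C$-Lipschitz mapping $v:\rn\to\rn$. As $d_v$ is bounded and $Dv=Du$ a.e.\ in $G$, we have
\begin{equation}\label{2.2}
\int_{B_3\setminus Z}d_v\,dx\le C\lambda,\qquad\int_{B_3}d_v^2\,dx\le C(\lambda+\eta).
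\end{equation}
By Theorem \ref{t2.2}, $v$ is within $C(\lambda+\eta)^{1/2}$ of a rigid motion in $W^{1,2}(B_3)$. After composing $u$ and $v$ with its inverse, this rigid motion is the identity. Since $v$ is $C$-Lipschitz, we obtain for small $\eta$ and $\lambda_0$ that
\begin{equation}\label{2.3}
\sup_{x\in\overline B_3}|v(x)-x|\le\tau,\qquad\int_{B_3}|\det Dv-1|\,dx\le\tau,\qquad|B_3\setminus G|\le\tau.
\end{equation}
This is only a first approximation, as the error does not tend to zero with $\lambda$.

All preimages under $v$ will be taken in $\overline B_3$. Let $N(w)$ be the number of preimages of $w$. For $|w|<3-\tau$ we have $\deg(v,B_3,w)=1$, and so $N(w)\ge1$. The area formula and \eqref{2.3} give $\int N\le|B_3|+\tau$. Therefore $\int_{B_2}(N-1)\le C\tau$, and for each Borel set $X\subset B_2$,
\begin{equation}\label{2.4}
|v^{-1}(X)|\le\tau+\int_XN\,dw\le|X|+C\tau.
\end{equation}
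Moreover $|v(\overline B_3\setminus G)|\le C\tau$. Hence there is a compact set $U\subset B_2$ with $|B_2\setminus U|\le C\tau$ such that each $w\in U$ has exactly one preimage $\psi(w)$, and this preimage lies in $G$. The mapping $\psi$ is continuous on $U$, and
$$u(\psi(w))=w,\qquad|\psi(w)-w|\le\tau.$$

{\bf Claim 1.} If $w,w'\in U$, then $|\psi(w)-\psi(w')|\le\mathcal H^1(v^{-1}([w,w']))$, where $\mathcal H^1$ is the one-dimensional Hausdorff measure.

It suffices to show that $\psi(w)$ and $\psi(w')$ lie in the same component of the compact set $v^{-1}([w,w'])\subset B_3$. If they do not, this set splits into disjoint compact sets $K\ni\psi(w)$ and $K'\ni\psi(w')$. Choose an open set $V\supset K$ with $\overline V\subset B_3\setminus K'$. Since $v(\partial V)$ misses $[w,w']$, we have $\deg(v,V,w)=\deg(v,V,w')$. The left side is $1$ by excision. The right side is $0$, because $w'$ has no preimage in $\overline V$. This contradiction proves Claim 1.

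{\bf Claim 2.} There is a Borel set $P\subset U\times U$ with $|(B_2\times B_2)\setminus P|\le C\tau$ such that
\begin{equation}\label{2.5}
\big|\,|\psi(w)-\psi(w')|-|w-w'|\,\big|\le C\lambda/\tau\quad\text{for }(w,w')\in P.
\end{equation}

The exceptional set given by Lemma \ref{l2.2}(i) for the ball $B_3$ has measure at most $C\tau$. So does its image under the Lipschitz mapping $(x,y)\mapsto(v(x),v(y))$. For $(w,w')\in U\times U$ outside this image,
$$|w-w'|\le|\psi(w)-\psi(w')|+C\lambda/\tau.$$

For the opposite inequality, note that $v(Z)$ is $\sigma$-compact and $\hc(v(Z))\le C\eta$. By Lemma \ref{l2.1}(ii) we may discard the pairs for which $[w,w']$ meets $v(Z)$. It remains to estimate the measure of the Borel set
$$E:=\{(w,w')\in U\times U:\ [w,w']\cap v(Z)=\emptyset,\ |\psi(w)-\psi(w')|>|w-w'|+\lambda/\tau\}.$$
Fix $h\ne0$ and $s\in\rr$. Let $\xi:=h/|h|$, let $\pi$ be the orthogonal projection onto $\xi^\perp$, and set
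$$T:=\{z\in\xi^\perp:(z+s\xi,z+s\xi+h)\in E\},\qquad X:=\bigcup_{z\in T}[z+s\xi,z+s\xi+h].$$
Then $X\subset B_2$ and $v^{-1}(X)\cap Z=\emptyset$. Let $J$ be the coarea factor of $\pi\circ v$, that is, the norm of the exterior product of the gradients of its $n-1$ components. Both $J$ and $\det Dv$ are locally Lipschitz functions of $Dv$ that equal $1$ on $SO(n)$. Hence $J\le\det Dv+Cd_v$. Writing $|T|$ for the $(n-1)$-dimensional measure of $T$, we deduce from Claim 1, the coarea formula, \eqref{2.1} and \eqref{2.2} that
\begin{align*}
|T|\,(|h|+\lambda/\tau)&\le\int_T\mathcal H^1\big(v^{-1}([z+s\xi,z+s\xi+h])\big)\,dz=\int_{v^{-1}(X)}J\,dx\\
&\le\int_{v^{-1}(X)}\det Dv\,dx+C\int_{B_3\setminus Z}d_v\,dx\le|T|\,|h|+C\lambda.
\end{align*}
Thus $|T|\le C\tau$. Integration over $|s|<2$ and $|h|<4$ gives $|E|\le C\tau$, and Claim 2 follows.

Let $e_0:=0$ and let $e_1,\dots,e_n$ be the standard basis. If $\tau$ is small, Fubini's theorem provides points $w_i\in B(e_i,1/(10n))$, $0\le i\le n$, such that $(w_i,w_j)\in P$ for $i\ne j$ and the set
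$$Y:=\{w:(w_i,w)\in P\text{ for }0\le i\le n\}$$
satisfies $|B_2\setminus Y|\le C\sqrt\tau$. All distances in \eqref{2.5} are at most $6$. Hence polarization gives, for $w\in Y\cup\{w_1,\dots,w_n\}$ and $1\le i\le n$,
\begin{equation}\label{2.6}
\big|(\psi(w)-\psi(w_0))\cdot(\psi(w_i)-\psi(w_0))-(w-w_0)\cdot(w_i-w_0)\big|\le C\lambda/\tau.
\end{equation}
The matrix with columns $w_i-w_0$ is within $1/2$ of $I$. Define the matrix $S$ by $S(w_i-w_0)=\psi(w_i)-\psi(w_0)$. Then $|S-I|\le C\tau$, so that $\det S>0$, and \eqref{2.6} gives $|S^TS-I|\le C\lambda/\tau$. Consequently $|S^T-R|\le C\lambda/\tau$ for some $R\in SO(n)$. Using \eqref{2.6} once more, we get
$$|w-w_0-R(\psi(w)-\psi(w_0))|\le C\lambda/\tau\quad\text{for }w\in Y.$$
In other words, $|u-a|\le C\lambda/\tau$ on $\psi(Y)$, where $a(x):=w_0+R(x-\psi(w_0))$. Finally, $B_1\setminus\psi(Y)\subset v^{-1}(B_2\setminus Y)$, and the latter set has measure at most $C\sqrt\tau$ by \eqref{2.4}. It remains to choose $\tau$ small in terms of $\delta$.
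\end{proof}

\begin{proof}[Proof of Theorem \ref{t2.1}]
Here $C$ may depend on $\delta$. Assume that $B=B_1$ and set $\lambda:=g_{B_{200}}$. Let $\eta_1$ be the number given by Proposition \ref{p2.1} for $\delta_1:=40^{-n}/4$. Apply Lemma \ref{l2.1}(i) with $A=B_{200}\setminus\Omega$ and $t=\eta_1$, and use the weak type estimate for $M$. If $\eta$ is small, we obtain a compact set $G\subset B_1\cap\Omega$ with $|B_1\setminus G|\le\delta|B_1|/2$ such that, for $x\in G$ and $0<s\le6$, the ball $B(x,20s)$ is $\eta_1$-clear and $g_{B(x,20s)}\le C\lambda$. In particular $d_u\le C\lambda$ a.e.\ in $G$.

For these $x$ and $s$, Proposition \ref{p2.1} yields a rigid motion $a_{x,s}$ with $|u-a_{x,s}|\le C\lambda s$ on $B(x,s)$ up to $\delta_1$. Suppose that $x,x'\in G$, $B(x',s')\subset B(x,s)$ and $s\le40s'$. Then the affine mapping $a_{x,s}-a_{x',s'}$ is bounded by $C\lambda s$ on at least half of $B(x',s')$. Therefore
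\begin{equation}\label{2.7}
|a_{x,s}-a_{x',s'}|+s|Da_{x,s}-Da_{x',s'}|\le C\lambda s\quad\text{on }B(x,s).
\end{equation}
Since $a_{x,s}(x)\to u(x)$ as $s\to0$, summation gives $|a_{x,s}(x)-u(x)|\le C\lambda s$. Together with \eqref{2.7} for $s=2s'=2|x-x'|$, this shows that $u|_G$ is Lipschitz.

Take a Whitney covering of $B_1\setminus G$ by balls $B^i=B(y_i,r_i)$ of bounded overlap, with $y_i\in B_1\setminus G$ and $r_i=\dist(y_i,G)/10$. Let $\{\phi_i\}$ be a subordinate partition of unity on $B_1\setminus G$ with $|\nabla\phi_i|\le C/r_i$. Choose $x_i\in G$ nearest to $y_i$, set $a_i:=a_{x_i,r_i}$, and define
$$v:=u\ \text{ on }G,\qquad v:=\sum_i\phi_ia_i\ \text{ on }B_1\setminus G.$$
If $B^i$ meets $B^j$, then $9/11\le r_j/r_i\le11/9$, and $B(x_i,30r_i)$ contains $B^i$ and $B(x_j,r_j)$. Comparing $a_i$ and $a_j$ with $a_{x_i,30r_i}$ by means of \eqref{2.7}, we obtain on $B^i\cap B_1$ that
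$$|Dv-Da_i|\le\sum_j\big(\phi_j|Da_j-Da_i|+|\nabla\phi_j|\,|a_j-a_i|\big)\le C\lambda.$$
Also $|a_i-u(x_i)|\le C(1+\lambda)r_i$ on $B^i$. It follows that $|v(y)-v(x)|\le C(1+\lambda)|y-x|$ whenever $x\in G$ and $y\in B_1$. Hence $v$ is Lipschitz on $B_1$, $Dv=Du$ a.e.\ in $G$, and $d_v\le C\lambda$ a.e.\ in $B_1$. By Theorem \ref{t2.2} and Chebyshev's inequality, there is $R\in SO(n)$ with $|Dv-R|\le C\lambda$ outside a set of measure $\delta|B_1|/2$. This finishes the proof.
\end{proof}

\section{The divergence equation}

We now pass from the local estimate to Theorems \ref{t1.1} and \ref{t1.2}. Let $\Omega$ be a bounded open set.

Dyadic cubes are taken half-open. For a dyadic cube $Q$ with center $x_Q$ and side length $\ell(Q)$, set $B_Q:=B(x_Q,2\sqrt n\,\ell(Q))\supset3Q$ and $Q^*:=200B_Q$. Fix $\delta=\delta(n)$ by $\delta|B_Q|=2^{-n-2}|Q|$, and let $\eta=\eta(n)$ be given by Theorem \ref{t2.1}. We call $Q$ {\it clear} if $Q^*$ is $\eta$-clear, and {\it thick} otherwise. At least half of a clear cube lies in $\Omega$, so all sufficiently large cubes are thick.

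\begin{defn}\label{d3.1}
For $x\in\Omega$, let $\mathcal T(x)$ consist of the dyadic cubes $Q$ such that $x\in3Q$ and every dyadic cube $P$ with $x\in3P$ and $\ell(P)\le\ell(Q)$ is clear. Given a function $f$ on $\Omega$ and a constant $c_Q$ for each clear cube $Q$, set
$$f^\natural(x):=\sup_{Q\in\mathcal T(x)}|f(x)-c_Q|.$$
\end{defn}

We shall show that $(Du)^\natural$ is controlled by $d_u$ for suitable constants, and that $f^\natural$ always controls $\nabla f$ in the negative norm. The first statement needs a standard consequence of the maximal theorem.

\begin{lem}\label{l3.1}
Let $E_i$ be pairwise disjoint measurable sets, and let $B^i\supset E_i$ be balls with $|B^i|\le\kappa|E_i|$. Then, for $g\ge0$ and $1<p<\infty$,
$$\Big\|\sum_ig_{B^i}\chi_{B^i}\Big\|_{L^p(\rn)}\le C\kappa\|g\|_{L^p(\rn)}.$$
\end{lem}

\begin{proof}
For $h\ge0$ we have $\sum_ig_{B^i}h_{B^i}|B^i|\le\kappa\int Mg\,Mh\le C\kappa\|g\|_{L^p}\|h\|_{L^{p'}}$.
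\end{proof}

The stopping time argument below is modelled on Lerner \cite{l10}.

\begin{prop}\label{p3.1}
Let $u$ and $g$ be as in Section 2. There are rotations $R_Q$ such that, with $c_Q=R_Q$,
$$\|(Du)^\natural\|_{L^p(\Omega)}\le C\|g\|_{L^p(\rn)},\qquad1<p<\infty.$$
\end{prop}

\begin{proof}
For each clear $Q$, Theorem \ref{t2.1} gives $R_Q\in SO(n)$ and a set $X_Q\supset3Q\setminus\Omega$ such that
$$|X_Q|\le2^{-n-2}|Q|,\qquad|Du-R_Q|\le Cg_{Q^*}\ \text{ on }3Q\setminus X_Q.$$
If $P$ and $Q$ are clear, $P\subset3Q$ and $|P\cap X_Q|\le|P|/2$, then $X_P\cup X_Q$ does not cover $P$. Hence
\begin{equation}\label{3.1}
|R_P-R_Q|\le C(g_{P^*}+g_{Q^*}).
\end{equation}
In particular, \eqref{3.1} holds for clear cubes with $P\subset3Q$ and $\ell(P)\ge\ell(Q)/2$.

Given a clear $Q$, consider the maximal dyadic cubes $P\subset Q$ with $|P\cap X_Q|>|P|/2$. Their union has measure at most $|Q|/2$. We call the maximal clear cubes contained in one of them the successors of $Q$. Let $\mathcal S$ consist of the maximal clear cubes, their successors, the successors of these, and so on. Removing from each $Q\in\mathcal S$ its successors leaves pairwise disjoint sets $E_Q$ with $|E_Q|\ge|Q|/2$. By Lemma \ref{l3.1}, the function
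$$H:=Mg+\sum_{Q\in\mathcal S}g_{3Q^*}\chi_Q$$
satisfies $\|H\|_{L^p}\le C\|g\|_{L^p}$. We show that $(Du)^\natural\le CH$.

For a clear cube $P$, let $\widehat P$ be the smallest member of $\mathcal S$ that contains $P$. No successor of $\widehat P$ contains $P$. Thus $|P\cap X_{\widehat P}|\le|P|/2$, and \eqref{3.1} holds with $Q=\widehat P$.

Fix $x\in\Omega$ and $Q\in\mathcal T(x)$. Let $P_i$, $i\ge0$, be the dyadic cube of side length $2^{-i}\ell(Q)$ that contains $x$. All the $P_i$ are clear, and \eqref{3.1} gives
$$|R_Q-R_{P_0}|\le CMg(x),\qquad|R_{P_i}-R_{\widehat P_i}|\le CMg(x).$$
If $\widehat P_{i+1}\ne\widehat P_i$, then $\widehat P_{i+1}=P_{i+1}$. Since $P_i^*\subset3P_{i+1}^*$, we have in this case
$$|R_{\widehat P_{i+1}}-R_{\widehat P_i}|\le|R_{P_{i+1}}-R_{P_i}|+|R_{P_i}-R_{\widehat P_i}|\le C\big(g_{3\widehat P_{i+1}^*}+g_{3\widehat P_i^*}\big).$$
Each member of $\mathcal S$ occurs in at most two of these inequalities. Therefore $|R_Q-R_{P_i}|\le CH(x)$ for all $i$. Finally, the continuity of $Du$ yields $\limsup_{i\to\infty}|R_{P_i}-Du(x)|\le CMg(x)$. So $|Du(x)-R_Q|\le CH(x)$.
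\end{proof}

Near thick cubes we have a pointwise Hardy inequality of the kind introduced in \cite{h99}.

\begin{lem}\label{l3.2}
If $Q$ is thick, $x\in Q^*$ and $\varphi\in C_c^\infty(\Omega)$, then $|\varphi(x)|\le C\ell(Q)M|\nabla\varphi|(x)$.
\end{lem}

\begin{proof}
Gustin's boxing inequality \cite{g60} and the coarea formula give $t\,\hc(\{|\psi|\ge t\})\le C\int|\nabla\psi|$ for $\psi\in C_c^\infty(\rn)$ and $t>0$. Let $B:=Q^*$ and take $\psi=\zeta(\varphi-\varphi_B)$, where $\zeta$ is a standard cut-off function in $2B$ with $\zeta=1$ on $B$. As $|\psi|=|\varphi_B|$ on $B\setminus\Omega$, the Poincar\'e inequality yields
$$|\varphi_B|\,\eta\,\ell(Q)^{n-1}\le C\int_{2B}|\nabla\varphi|\,dy\le C\ell(Q)^nM|\nabla\varphi|(x).$$
Combine this with the usual bound $|\varphi(x)-\varphi_B|\le C\ell(Q)M|\nabla\varphi|(x)$.
\end{proof}

\begin{prop}\label{p3.2}
For every $f\in L^1_{\rm loc}(\Omega)$, every choice of the constants $c_Q$ and every $\varphi\in C_c^\infty(\Omega)$,
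$$\Big|\int_\Omega f\,\nabla\varphi\,dx\Big|\le C\int_\Omega f^\natural\,M|\nabla\varphi|\,dx.$$
\end{prop}

\begin{proof}
For $k\in\mathbb Z$, let $T_k$ be the union of the cubes $3Q$ with $Q$ thick and $\ell(Q)=2^k$. On $\Omega$ define
$$\zeta_k:=\min\{1,2^{-k}\dist(\cdot,T_k)\},\qquad\mu_k:=(1-\zeta_{k+1})\prod_{i\le k}\zeta_i.$$
We have $\zeta_k\equiv0$ for large $k$. On a compact subset of $\Omega$ we have $\zeta_k\equiv1$ for all sufficiently negative $k$. Thus $\{\mu_k\}$ is a locally finite, locally Lipschitz partition of unity on $\Omega$.

For $x\in\Omega$, let $m=m(x)$ be the least integer with $\dist(x,T_m)\le2^m$. Then $x\in Q^*$ for a thick cube $Q$ of side length $2^m$, and Lemma \ref{l3.2} gives
\begin{equation}\label{3.2}
2^{-m(x)}|\varphi(x)|\le CM|\nabla\varphi|(x).
\end{equation}
Near $x$ we have $\zeta_i\equiv1$ for $i<m$, and $\mu_k\equiv0$ for $k<m-1$. As a function of the finitely many remaining nonconstant $\zeta_i\in[0,1]$, the sequence $(\mu_k)_k$ is a probability vector that is affine in each variable. Each of its partial derivatives is therefore a difference of two probability vectors. Hence, for a.e.\ $x$,
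\begin{equation}\label{3.3}
\sum_k|\nabla\mu_k(x)|\le2\sum_{i\ge m}|\nabla\zeta_i(x)|\le4\cdot2^{-m(x)}.
\end{equation}

For each $k$, take a smooth partition of unity $\{\phi_Q:\ell(Q)=2^k\}$ on $\rn$, with $\phi_Q$ supported in $2Q$ and $|\nabla\phi_Q|\le C2^{-k}$. Set $\theta_Q:=\mu_k\phi_Q$. The $\theta_Q$ form a locally finite partition of unity on $\Omega$, and \eqref{3.3} gives $\sum_Q|\nabla\theta_Q|\le C2^{-m}$ a.e. If $\theta_Q(x)\ne0$, then $x\in3Q$ and $x\notin T_i$ for all $i\le k$. This means that $Q\in\mathcal T(x)$.

The function $h:=\sum_Qc_Q\theta_Q$ is thus well defined and locally Lipschitz in $\Omega$, and $|f-h|\le f^\natural$. Since $\nabla\theta_Q=0$ a.e.\ on $\{\theta_Q=0\}$, we also have
$$|\nabla h|=\Big|\sum_Q(c_Q-f)\nabla\theta_Q\Big|\le C2^{-m}f^\natural\quad\text{a.e.}$$
The proposition now follows from \eqref{3.2} and the identity
$$\int_\Omega f\nabla\varphi\,dx=\int_\Omega(f-h)\nabla\varphi\,dx-\int_\Omega\varphi\nabla h\,dx.\qedhere$$
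\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.2}]
After intersecting $\Omega$ with a ball that contains the support of $\varphi$, we may assume that $\Omega$ is bounded. By the Meyers--Serrin approximation there are $\tilde u\in C^\infty(\Omega)^n$ with $\|Du-D\tilde u\|_{L^p(\Omega)}$ arbitrarily small. So we may also assume that $u$ is smooth. Apply Proposition \ref{p3.1} with
\begin{equation}\label{3.4}
g:=d_u\chi_\Omega+\varepsilon e^{-|x|},
\end{equation}
and then Proposition \ref{p3.2} to each entry of $Du$. H\"older's inequality and the boundedness of $M$ on $L^{p'}$ give the result as $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.1}]
Write $s:=q'$, and note that $C_q\ge n^{-1/2}$. Let $F\in L^s(\Omega)$, with arbitrary constants $c_Q$. Given $w\in L^q(\Omega)$, solve $\dv\mathbf v=w-w_\Omega$ with $\|D\mathbf v\|_{L^q(\Omega)}\le2C_q\|w\|_{L^q(\Omega)}$. Approximating $\mathbf v$ by test fields and using Proposition \ref{p3.2}, we get
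$$\Big|\int_\Omega(F-F_\Omega)w\,dx\Big|=\Big|\int_\Omega F\dv\mathbf v\,dx\Big|\le CC_q\|F^\natural\|_{L^s(\Omega)}\|w\|_{L^q(\Omega)}.$$
If $0$ is a median of $F$, then $|F-F_\Omega|\ge|F_\Omega|$ on at least half of $\Omega$. In that case
\begin{equation}\label{3.5}
\|F\|_{L^s(\Omega)}\le3\|F-F_\Omega\|_{L^s(\Omega)}\le CC_q\|F^\natural\|_{L^s(\Omega)}.
\end{equation}

We change the exponent by the device used by Matou\v sek \cite{m97} for graphs. Let $f\in L^p(\Omega)$ have median $0$, with constants $c_Q$. Put $\gamma:=p/s$ and $\Phi(t):=|t|^\gamma\operatorname{sgn}t$. We apply \eqref{3.5} to $F=\Phi(f)$ with the constants $\Phi(c_Q)$.

{\bf Case 1.} If $\gamma\le1$, then $F^\natural\le2(f^\natural)^\gamma$. Hence $\|f\|_{L^p(\Omega)}^\gamma\le CC_q\|f^\natural\|_{L^p(\Omega)}^\gamma$.

{\bf Case 2.} If $\gamma>1$, then $F^\natural\le\gamma f^\natural(|f|+f^\natural)^{\gamma-1}$. By H\"older's inequality,
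$$\|f\|_{L^p(\Omega)}^\gamma\le CC_q\|f^\natural\|_{L^p(\Omega)}\big(\|f\|_{L^p(\Omega)}+\|f^\natural\|_{L^p(\Omega)}\big)^{\gamma-1}.$$

In both cases it follows that
\begin{equation}\label{3.6}
\|f\|_{L^p(\Omega)}\le CC_q^{\max\{1,s/p\}}\|f^\natural\|_{L^p(\Omega)}.
\end{equation}

By density it suffices to prove $(R_p)$ for $u\in C^\infty(\Omega)^n\cap W^{1,p}(\Omega)^n$. Let $A$ be a matrix whose entries are medians of the entries of $Du$. Take $g$ as in \eqref{3.4} and $R_Q$ as in Proposition \ref{p3.1}. Apply \eqref{3.6} to each entry of $Du-A$, with the corresponding entries of $R_Q-A$ as constants, and let $\varepsilon\to0$. This gives
$$\|Du-A\|_{L^p(\Omega)}\le CC_q^{\max\{1,s/p\}}\|d_u\|_{L^p(\Omega)}.$$
If $R$ is a rotation nearest to $A$, then $|A-R|\le|A-Du|+d_u$ at each point. Thus $A$ can be replaced by $R$.
\end{proof}

\section{Proof of Theorem \ref{t1.3}}

We first construct domains $U_N$, $N\ge1$, whose Korn constants stay bounded while their rigidity constants grow exponentially. The domain $\Omega$ is then assembled from small copies of them.

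Write $x=(t,y)\in\rr\times\rr^{n-1}$. The only interval of generation $0$ is $[0,2n]$. Each interval $I$ of generation $k$ contains three closed intervals of generation $k+1$, of length $|I|/10$: one at each end of $I$ and one in the middle. The two open intervals between them are the {\it gaps} of generation $k+1$. They have length $7n\,10^{-k-1}$. The cubes of generation $k$ are the open cubes of side length $10^{-k}$ in the regular subdivision of $P_0:=(0,1)^{n-1}$.

A {\it cell} of generation $k$ is a product $I\times P$ of an interval and a cube of generation $k$. A {\it rod} of generation $k\ge1$ is a product $G\times P$ of a gap and a cube of generation $k$. Set
$$S_-:=(-1,0)\times P_0,\qquad S_+:=(2n,2n+1)\times P_0.$$
We define $U_N$ as the union of $S_-$, $S_+$, the rods of generations $1,\dots,N$ and the cells of generation $N$. These pairwise disjoint boxes will be called {\it blocks}, and $S_\pm$ are assigned generation $0$. Equivalently,
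$$U_N=\big((-1,2n+1)\times P_0\big)\setminus\bigcup_{k=0}^{N-1}(E_k\times\Gamma_{k+1}),$$
where $E_k$ is the union of the intervals of generation $k$, and $\Gamma_k$ is the union of the boundaries of the cubes of generation $k$. For $n=2$ this is a rectangle with finitely many horizontal slits.

The set $U_N$ is open. It contains the tube $(-1,2n+1)\times P$ for each cube $P$ of generation $N$, and so it is connected. In particular, almost every line in the $t$-direction through $S_-$ runs to the far end of $S_+$ without leaving $U_N$.

\begin{prop}\label{p4.1}
For $1<p<\infty$, $(K_p)$ holds on $U_N$ with a constant that depends only on $n$ and $p$.
\end{prop}

\begin{proof}
Let $v\in W^{1,p}(U_N)^n$. Up to similarity there are only three shapes of blocks. Korn's inequality for boxes gives skew-symmetric matrices $A_S$, one for each block $S$, such that
$$H:=\sum_S|Dv-A_S|\chi_S\quad\text{satisfies}\quad\|H\|_{L^p}\le C\|e(v)\|_{L^p(U_N)}.$$
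Subtracting $A_{S_-}x$ from $v$, we may assume that $A_{S_-}=0$.

{\bf Claim.} Each component $w$ of $v$ satisfies
\begin{equation}\label{4.1}
\|\nabla w\|_{L^p(U_N)}\le C\|H\|_{L^p}+C\|\partial_tw\|_{L^p(U_N)}.
\end{equation}

We arrange the blocks in a tree with root $S_-$. The root is the parent of $S_+$ and of the rods of generation $1$. Each cell $I\times P$ of generation $k\in\{1,\dots,N\}$ touches a rod $G\times P$ of the same generation; choose one such rod. If $k<N$, it is the parent of all rods of generation $k+1$ inside the cell. If $k=N$, it is the parent of the cell itself.

Let $S=J\times P\ne S_-$ be a block of generation $k$, and let $S'=J'\times P'$ be its parent. Then $P\subset P'$, and all sides of $S$ and $S'$ are comparable to $10^{-k}$. There is a ball $B_S$ of radius $C10^{-k}$ that contains $S$, $S'$ and all descendants of $S$.

Let $c_S\in\rr^{n-1}$ consist of the last $n-1$ entries of the row of $A_S$ that corresponds to $w$. Let $w_S(y)$ be the mean value of $w(\cdot,y)$ over $J$. The Poincar\'e inequality on $S$ gives a number $b_S$ with
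$$\int_P|w_S(y)-c_S\cdot y-b_S|\,dy\le C\int_SH\,dx,$$
and the same holds for $S'$. For a.e.\ $y\in P$, the function $w(\cdot,y)$ is absolutely continuous on $(-1,2n+1)$. Hence
$$\int_P|w_S-w_{S'}|\,dy\le\int_{B_S\cap U_N}|\partial_tw|\,dx.$$
With $g:=H+|\partial_tw|\chi_{U_N}$, these estimates give
$$10^{-kn}|c_S-c_{S'}|\le C\int_P|(c_S-c_{S'})\cdot y+b_S-b_{S'}|\,dy\le C\int_{B_S}g\,dx.$$
Thus $|c_S-c_{S'}|\le Cg_{B_S}$. Summing along the path from a block to the root, where $c_{S_-}=0$, we obtain
$$|\nabla_yw|\le H+C\sum_{S\ne S_-}g_{B_S}\chi_{B_S}\quad\text{a.e. in }U_N.$$
The blocks are disjoint and $|B_S|\le C|S|$. So the Claim follows from Lemma \ref{l3.1}.

Since $\partial_tv_1=e_{11}(v)$, \eqref{4.1} bounds $\nabla v_1$ by $e(v)$ in $L^p(U_N)$. Then $\partial_tv_j=2e_{1j}(v)-\partial_jv_1$ is bounded in the same way. A second application of \eqref{4.1} gives the bound for $\nabla v_j$, $j\ge2$.
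\end{proof}

We next show that in the nonlinear theory each cell acts as a hinge.

\begin{prop}\label{p4.2}
Let $[t_-,t_+]\times P$ be a cell of generation $k\le N$, and let $y_P$ be the center of $P$. Let $a_-$ and $a_+$ be rigid motions with $a_-(t_-,y_P)=a_+(t_+,y_P)$. Then there is a mapping $u$ on the part of $U_N$ inside this cell such that:

(i) $u$ is a rigid motion on each rod;

(ii) for each cube $P''\subset P$ of generation $N$, $u$ is Lipschitz on $[t_-,t_+]\times P''$, and $u=a_\pm$ on $\{t_\pm\}\times P''$;

(iii) $|Du|\le C(n)$ and $\det Du\ge1$ a.e.
\end{prop}

\begin{proof}
We use downward induction on $k$.

{\bf Case 1.} Let $k=N$. After a similarity, $[t_-,t_+]=[0,2n]$, $y_P=0$, and $P$ has side length $1$. Choose a $C$-Lipschitz path $R:[0,2n]\to SO(n)$ from $Da_-$ to $Da_+$ such that, for each of the $2n$ vectors $\pm e_i$, $R(t)e_1$ equals this vector on an interval of length $1/2$. Adding suitable nonnegative constants to the function $1$ on these intervals, we find $\mu$ with
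$$1\le\mu\le C,\qquad\int_0^{2n}\mu(t)R(t)e_1\,dt=0.$$
Set
$$u(t,y):=a_-(0,0)+\Lambda\int_0^t\mu(s)R(s)e_1\,ds+R(t)(0,y).$$
Then (ii) holds. The columns of $R^TDu$ are $\Lambda\mu e_1+R^TR'(0,y)$ and $e_2,\dots,e_n$. Hence (iii) holds if $\Lambda=\Lambda(n)$ is large.

{\bf Case 2.} Let $k<N$. Denote the gaps of generation $k+1$ in $[t_-,t_+]$ by $(t_1,t_2)$ and $(t_3,t_4)$, from left to right, and their length by $\ell=7n\,10^{-k-1}$. Fix a cube $P'\subset P$ of generation $k+1$, with center $y'$. The points $z_\pm:=a_\pm(t_\pm,y')$ satisfy
$$|z_+-z_-|\le2|y'-y_P|\le\sqrt n\,10^{-k}<2\ell.$$
As $n\ge2$, there is a point $z$ with $|z-z_-|=|z-z_+|=\ell$. There are also rigid motions $a$ and $a'$ with
$$a(t_1,y')=z_-,\qquad a(t_2,y')=z=a'(t_3,y'),\qquad a'(t_4,y')=z_+.$$
Put $u:=a$ on the rod $(t_1,t_2)\times P'$ and $u:=a'$ on the rod $(t_3,t_4)\times P'$. On the cells $[t_-,t_1]\times P'$, $[t_2,t_3]\times P'$ and $[t_4,t_+]\times P'$, use the induction hypothesis with the pairs $(a_-,a)$, $(a,a')$ and $(a',a_+)$. Doing this for every $P'$ defines a mapping with properties (i)--(iii).
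\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.3}]
Let $y_0$ be the center of $P_0$ and $R_*:=\operatorname{diag}(-1,-1,1,\dots,1)$. Apply Proposition \ref{p4.2} to the cell of generation $0$ with
$$a_-(x):=x,\qquad a_+(x):=(0,y_0)+R_*\big(x-(2n,y_0)\big),$$
and extend the result by $a_\pm$ to $S_\pm$. Each point of $U_N$ lies in $S_\pm$, in a rod, or in one of the open tubes over the cubes of generation $N$. So we obtain a locally Lipschitz mapping $u^N$ on $U_N$. Its differential is a rotation outside the cells of generation $N$, whose total measure is $2n(3/10)^N$.

For $m\ge1$ let $r_m:=4^{-m}$, and set
$$V_0:=(-1,0)\times P_0,\qquad V_m:=(0,r_m,\dots,r_m)+r_mU_{m^2},\qquad\Omega:=\bigcup_{m\ge0}V_m.$$
The sets $V_m$, $m\ge1$, are pairwise disjoint. Denote by $S_\pm^m$ the copies of $S_\pm$ in $V_m$. Then $V_m\cap V_0=S_-^m$, so $\Omega$ is a bounded domain.

Let $v\in W^{1,p}(\Omega)^n$, $1<p<\infty$. By Proposition \ref{p4.1} and Korn's inequality for a cube, there are skew-symmetric $A_m$, $m\ge0$, with $\|Dv-A_m\|_{L^p(V_m)}\le C\|e(v)\|_{L^p(V_m)}$. Since $|V_m|\le C|S_-^m|$ for $m\ge1$,
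$$|A_m-A_0|^p|V_m|\le C\int_{S_-^m}\big(|Dv-A_m|^p+|Dv-A_0|^p\big)\,dx.$$
Summation over $m$ gives $\|Dv-A_0\|_{L^p(\Omega)}\le C\|e(v)\|_{L^p(\Omega)}$, which is (i).

On $V_m$, let $u_m$ be the conjugate of $u^{m^2}$ by the similarity that maps $U_{m^2}$ onto $V_m$. On the rest of $\Omega$ let $u_m(x):=x$. Then $u_m\in W^{1,\infty}(\Omega)^n$, $|Du_m|\le C$ and $\det Du_m\ge1$. We have $Du_m=I$ on $V_0$ and $Du_m=R_*$ on $S_+^m$. Therefore
\begin{equation}\label{4.2}
\min_{R\in SO(n)}\|Du_m-R\|_{L^1(\Omega)}\ge4^{-mn},\qquad\int_\Omega d_{u_m}^p\,dx\le C(3/10)^{m^2},
\end{equation}
and (ii) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1.1}]
Take $\Omega$ and $V_0$ as above. Let $\mathbf b:=e_1$ on $\bigcup_mS_+^m$ and $\mathbf b:=0$ elsewhere. If $v\in X$, then $(K_2)$ and the vanishing of $Dv$ on $V_0$ give $\|Dv\|_{L^2(\Omega)}\le C\|e(v)\|_{L^2(\Omega)}$. Integration along lines in the $t$-direction gives $\|v\|_{L^2(\Omega)}\le C\|\partial_tv\|_{L^2(\Omega)}$. Hence the linear problem is coercive.

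For small $\varepsilon>0$, let $m$ be the largest integer with $r_m^{n+1}\ge\sqrt\varepsilon$, and test the nonlinear functional with $v(x):=(u_m(x)-x)/\varepsilon$. On $S_+^m$ we have $(u_m(x)-x)\cdot e_1\le-r_m$. By \eqref{4.2}, the value of the functional is at most
$$C\varepsilon^{-2}(3/10)^{m^2}-\varepsilon^{-1/2}.$$
As $m$ is comparable to $\log(1/\varepsilon)$, this tends to $-\infty$.
\end{proof}

\end{document}
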